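\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmi}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cay}{\textup{Cay}}
\newcommand{\Area}{\textup{Area}}
\newcommand{\TCG}{\mathcal{TC}(\mathcal P)}
\newcommand{\fpres}[2]{\left\langle #1 \mid #2 \right\rangle}

\title[Thin cones of small cancellation groups]{Thin cones of small cancellation groups:\\ a short proof of hyperbolicity and acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbott and Hume showed that replacing the relators of a $C'(\frac1{24})$ presentation by uniformly hyperbolic graphs in which pieces are short produces a hyperbolic Cayley graph, and that the action on this graph is acylindrical when the relators contain no large powers. We deduce both statements from one application of Euler's formula, without any classification of diagrams. The argument needs only $C'(\frac16)$ for hyperbolicity and $C'(\frac18)$ for acylindricity.
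\end{abstract}

\maketitle

\section{Introduction}

Much can be learned about a group from its actions on hyperbolic spaces, especially from the acylindrical ones \cite{Osin}. Abbott, Balasubramanya and Osin \cite{ABO} organize the cobounded actions of a group $G$ by means of its possibly infinite generating sets. Two generating sets are equivalent if each is bounded in the word metric of the other. The classes $[X]$ for which $\Cay(G,X)$ is hyperbolic form a poset $\mathcal H(G)$, and those for which the action on $\Cay(G,X)$ is also acylindrical form a subposet $\mathcal{AH}(G)$. For small cancellation groups, Abbott and Hume \cite{AH} found a large family of elements of these posets. The purpose of this paper is to give a short proof of their theorem.

\subsection{Small cancellation groups}
Consider a presentation $\mathcal P=\fpres{S}{r_1,r_2,\dots}$ of $G$ by cyclically reduced words, where $S$ may be infinite. Write $\mathcal R$ for the set of cyclic conjugates of the words $r_i^{\pm1}$. A \textbf{piece} is a non-empty common initial subword of two distinct elements of $\mathcal R$, and $\mathcal P$ is $C'(\lambda)$ if $\abs u<\lambda\abs r$ whenever a piece $u$ is a subword of $r\in\mathcal R$. Let $L$ consist of $S^{\pm1}$ and the non-empty subwords of elements of $\mathcal R$, and let $P^4$ consist of those words in $L$ which are products of at most four pieces. We call $\mathcal P$ \textbf{uniformly power-free} if there is an $N$ such that $u^N\notin L$ for every non-trivial $u\in F(S)$.

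Suppose that $X$ is a symmetric set of words with $S\cup P^4\subseteq X\subseteq L$. Starting from a cycle $C_i$ labelled by $r_i$, we obtain a graph $C_i^X$ by joining the two ends of every subpath whose label is in $X$.

\begin{definition}[\cite{AH}]
The \textbf{poset of thin cones} $\TCG$ consists of the classes $[X]$ of those sets $X$ as above for which the graphs $C_i^X$ are $\delta$--hyperbolic, with $\delta$ independent of $i$.
\end{definition}

The basic example is $X=L$. For $C'(\frac16)$ presentations, Gruber and Sisto \cite{GS} proved that $[L]\in\mathcal H(G)$, and Coulon and Gruber \cite[Theorem 5.10]{CG} proved that $[L]\in\mathcal{AH}(G)$ in the uniformly power-free case. Abbott and Hume \cite[Theorem 1]{AH} extended both conclusions to all thin cones of a $C'(\frac1{24})$ presentation. Their theorem is contained in the following one.

\begin{thmi}\label{thm:main}
If $\mathcal P$ is a $C'(\frac16)$ presentation of a group $G$, then $\TCG\subseteq\mathcal H(G)$. If $\mathcal P$ is $C'(\frac18)$ and uniformly power-free, then $\TCG\subseteq\mathcal{AH}(G)$.
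\end{thmi}

For the applications of this theorem to the order structure of $\TCG$ and to accessibility we refer to \cite[Section 6]{AH}.

\subsection{The method}
The proof in \cite{AH} converts geodesics of $\Cay(G,X)$ into paths in $\Cay(G,S)$, controls the self-intersections of these paths, and then works through the classifications of bigons, triangles and quadrangles from \cite{Strebel, ACGH}. We never determine the shape of a diagram, and only count its edges. Proposition \ref{prop:count} says that a polygon with $n$ sides bounds a suitable diagram with fewer than $42n$ edges, unless some relator has a large overlap with two geodesic sides. We apply it three times. With no geodesic side, it gives a linear isoperimetric inequality for $\Cay(G,X)$. With one, it bounds the number of relators needed to cover a geodesic. With two, it shows that geodesics which stay close for a long time share a relator or a long subpath. Apart from this, we use only van Kampen's lemma, Greendlinger's lemma and the isoperimetric characterization of hyperbolicity. In particular, the case $X=L$ is not assumed.

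Several ideas are borrowed. Gruber and Sisto \cite{GS} also reach hyperbolicity, for $X=L$, through an isoperimetric inequality. Merging adjacent faces that come from the same relator is standard in graphical small cancellation theory \cite{Ollivier, Gruber}, and the weight which we give to a face is the one in Strebel's curvature formula \cite{Strebel}. The alternative between a shared relator and a shared subpath, and the final count by stabilizers and periodicity, are modelled on \cite[Section 5]{AH}; compare also \cite[Section 5.2]{CG}. Our contribution is the edge count and its use in place of the case analysis.

\subsection*{Small cancellation constants}
Abbott and Hume report that their method reaches $C'(\frac1{14})$ at the cost of 25 further pages, and that a different approach appears to be needed beyond that. Here $C'(\frac18)$ enters in a single inequality, in the proof of Proposition \ref{prop:count}. We do not settle whether $C'(\frac16)$ is enough for acylindricity.

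\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:cones} introduces merged diagrams and counts their edges. Hyperbolicity is proved in Section \ref{sec:hyp} and acylindricity in Section \ref{sec:acyl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolicity}
A connected graph is $\delta$--hyperbolic if each side of each geodesic triangle lies in the closed $\delta$--neighborhood of the other two. For a closed edge path $c$ in a graph, let $\Area_K(c)$ be the least $k$ such that $c$ is homotopic in the graph to a product of $k$ conjugates of closed paths of length at most $K$. The following characterization does not require local finiteness.

\begin{theorem}[{\cite[III.H.2.6--2.9]{BH}; see also \cite[Theorem 2.1]{Hull}}]\label{thm:isop}
For every $\delta$ there are constants $K$ and $A$ such that $\Area_K(c)\leq A\abs c$ for all closed paths $c$ in all $\delta$--hyperbolic graphs. Conversely, a connected graph which satisfies such an inequality for some $K$ and $A$ is hyperbolic.
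\end{theorem}

\subsection{Acylindrical actions}
For an action of $G$ on a connected graph, put
\[
 G_\eps(x,y)=\{g\in G \mid d(x,gx)\leq\eps \text{ and } d(y,gy)\leq\eps\}.
\]
The action is \textbf{acylindrical} if for every $\eps$ there are $M$ and $B$ such that $\abs{G_\eps(x,y)}\leq B$ whenever $d(x,y)\geq M$. We use the following form of \cite[Lemma 2.4]{Osin}.

\begin{lemma}\label{lem:exact}
An action on a $\delta$--hyperbolic graph is acylindrical if for every integer $\eps\geq0$ there are integers $M,B\geq 1$ such that $\abs{G_\eps(x,y)}\leq B$ for all vertices $x,y$ with $d(x,y)=M$.
\end{lemma}

\begin{proof}
Let $x,y$ be any points, let $z$ lie on a geodesic $[x,y]$, and let $g\in G_\eps(x,y)$. Geodesic quadrangles are $2\delta$--slim, so $d(z,z')\leq\eps+2\delta$ for some $z'\in g[x,y]$. The distances from $gx$ to $z'$ and to $gz$ differ by at most $2\eps+2\delta$, and hence $d(z,gz)\leq3\eps+4\delta$. Now take $M$ and $B$ for the integer $\lceil3\eps+4\delta\rceil$. If $d(x,y)\geq M+1$, then $[x,y]$ contains two vertices at distance $M$, and so $\abs{G_\eps(x,y)}\leq B$.
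\end{proof}

\subsection{Small cancellation theory}
From now on $\mathcal P$ is $C'(\frac16)$. The graph $\Gamma=\Cay(G,S)$ has one edge from $g$ to $gs$ for each $g\in G$ and $s\in S$, and $G$ acts freely on it. A \textbf{relator} is the image in $\Gamma$ of a closed path labelled by an element of $\mathcal R$. If an edge lies on no such path, we count that edge as a relator too. A \textbf{relator path} is a reduced path contained in a relator. We call a path a piece if its label is one.

Greendlinger's lemma \cite[Theorem V.4.4]{LS} states that a non-empty reduced word which is trivial in $G$ contains an initial subword $u$ of some $r\in\mathcal R$ with $\abs u>\frac12\abs r$.

\begin{lemma}\label{lem:relators}
Relators have the following properties.
\begin{enumerate}[(i)]
\item A closed path labelled by an element of $\mathcal R$ is simple.
\item A non-trivial reduced path which lies in two distinct relators is a piece.
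\item If $\mathcal P$ is uniformly power-free with constant $N$, then the stabilizer of a relator has at most $N$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise a cyclic conjugate of the label $r$ has a subword $w$ which is trivial in $G$, with $0<\abs w\leq\frac12\abs r$. Then $w$ contains an initial subword $u$ of some $r'\in\mathcal R$ with $\abs u>\frac12\abs{r'}$. As $u$ is not a piece, $r'$ is a cyclic conjugate of $r$, which gives the contradiction $\abs u>\abs w$.

(ii) The two relators are distinct simple cycles, so the path is shorter than both. Reading around them, beginning with this path, gives two distinct elements of $\mathcal R$ which start with its label.

(iii) An edge has trivial stabilizer. The stabilizer of a cycle acts freely on it, hence by rotations. If it has order $k$, then the label of the cycle is a $k$--th power, so $k\leq N$.
\end{proof}

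\subsection{Diagrams}
A \textbf{diagram} is a finite contractible $2$--complex in the plane. Its \textbf{boundary path} runs around the unbounded complementary region. The edges on this path are \textbf{boundary edges} and the others are \textbf{interior edges}. A boundary edge either borders one face and is traversed once, or borders no face and is traversed once in each direction.

By van Kampen's lemma \cite[Sections V.1--V.2]{LS}, every closed path $c$ in $\Gamma$ bounds a reduced diagram $D$ over $\mathcal P$. The $1$--skeleton of $D$ maps to $\Gamma$, taking the boundary path to $c$. By Lemma \ref{lem:relators}(i), the boundary of each face is mapped isomorphically onto a relator, and we say that the face \textbf{carries} this relator. Two adjacent faces carrying the same relator would be mirror images. So, as $D$ is reduced, \emph{the two sides of an interior edge of $D$ carry distinct relators}. We use the same names for vertices and paths of $D$ and for their images in $\Gamma$.

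\section{Coned-off graphs}\label{sec:cones}

In this section we build diagrams which are adapted to the coned-off graph, and we bound their size. Fix a symmetric set $X$ with $S\cup P^4\subseteq X\subseteq L$. Write $\Gamma_X=\Cay(G,X)$, and let $d_X$ be its metric.

\subsection{Cones}
Let $R$ be a relator. Each subpath of $R$ with label in $X$ determines an edge of $\Gamma_X$ with the same label and the same ends. These edges form the \textbf{cone} $R^X$, which is a copy of some $C_i^X$ or a single edge. Since $X\subseteq L$, every edge of $\Gamma_X$ lies in a cone.

\begin{lemma}\label{lem:short}
If a path of $\Gamma$ lies in two distinct relators, then its ends are equal or are joined by an edge of $\Gamma_X$ which lies in both cones.
\end{lemma}

\begin{proof}
After free reduction the path is trivial or a piece, and all pieces belong to $X$.
\end{proof}

\subsection{Merged diagrams}
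A \textbf{polygon} is a closed path in $\Gamma$ divided into $n\geq1$ non-trivial \textbf{sides}, each declared to be of one of two kinds. A \textbf{geodesic side} is a geodesic of $\Gamma$. A \textbf{relator side} is a relator path together with a choice of relator containing it. Choosing a cone for each edge converts a path of length $k$ in $\Gamma_X$ into $k$ relator sides.

Let $D$ be a reduced diagram for a polygon, and call the vertices of $D$ at which the sides begin \textbf{corners}. We modify $D$ in three steps.
\begin{enumerate}[(1)]
\item Join the ends of each relator side by a new edge, its \textbf{chord}, drawn outside $D$ so that the side and the chord bound a new face. Let this face carry the relator chosen for the side. The boundary path of the resulting diagram $D^+$ consists of the chords and the geodesic sides.
\item Erase every interior edge of $D^+$ whose two sides carry the same relator. Of the remaining graph, keep only the component $\Theta$ which contains the boundary path.
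\item Forget all vertices of valence $2$ in $\Theta$ other than corners.
\end{enumerate}
As $\Theta$ is connected, its bounded complementary regions are open discs. Taking these as faces, we obtain a diagram $\Delta$, which we call a \textbf{merged diagram} for the polygon. Each interior edge of $\Delta$ is a path of $D$. Each boundary edge is a chord or a subpath of a geodesic side.

\begin{lemma}\label{lem:merged}
A merged diagram $\Delta$ for a polygon with $n$ sides has the following properties.
\begin{enumerate}[(i)]
\item For each face $f$ of $\Delta$, the faces of $D^+$ which lie in $f$ and border an edge of $\Theta$ all carry the same relator. We say that $f$ carries this relator. In particular, the two sides of an interior edge of $\Delta$ carry distinct relators, and the edge lies in both.
\item All but at most $n$ faces of $\Delta$ are faces of $D$.
\item Every vertex of $\Delta$ which is not a corner has valence at least $3$.
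\end{enumerate}
\end{lemma}

\begin{proof}
(i) Walk once around $f$, just inside its boundary. Only erased edges are crossed, so the relator never changes.

(ii) At most $n$ faces of $\Delta$ contain a face added in step (1). Let $f$ be any other face, and let $f'\subseteq f$ be a face of $D$ which borders an edge of $\Theta$. Since $D$ is reduced, every erased edge borders a face added in step (1). Therefore no edge of $f'$ was erased, so $\partial f'\subseteq\Theta$ and $f=f'$.

(iii) We need only exclude valence $1$. An edge of $\Theta$ ending at a vertex of valence $1$ has the same region on both sides. By (i) this is the unbounded region, so the boundary path backtracks at the vertex. Geodesics do not backtrack, so the vertex is a corner.
\end{proof}

\begin{definition}
A relator is \textbf{heavy} for a geodesic $p$ of $\Gamma$ if it contains a non-trivial subpath of $p$ which is not a product of at most two pieces.
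\end{definition}

The rest of the paper rests on the following estimate.

\begin{proposition}\label{prop:count}
Consider a polygon with $n$ sides such that no relator is heavy for two of its geodesic sides. If it has any geodesic sides, assume that $\mathcal P$ is $C'(\frac18)$. Then a merged diagram $\Delta$ for the polygon has fewer than $42n$ edges.
\end{proposition}

\begin{proof}
Let $i(f)$ and $e(f)$ be the numbers of interior and boundary edges of $\Delta$ which border a face $f$. We claim that
\begin{equation}\label{eq:seven}
 i(f)+2e(f)\geq7\qquad\text{whenever $f$ is also a face of $D$.}
\end{equation}
Suppose that such a face has $i(f)+2e(f)\leq6$, and identify $\partial f$ with the relator $R$ which it carries. The interior edges of $f$ are pieces, by Lemmas \ref{lem:merged}(i) and \ref{lem:relators}(ii), and its boundary edges lie on geodesic sides. If every boundary edge of $f$ were a product of at most two pieces, then $R$ would be a product of at most six, contrary to $C'(\frac16)$. So $R$ is heavy for a geodesic side $p$ containing an edge of $f$, and hence for no other geodesic side. It follows that the edges of $f$ which are not on $p$ consist of at most
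\[
 i(f)+2(e(f)-1)\leq4
\]
pieces. By $C'(\frac18)$, their total length in $\Gamma$ is less than $\frac12\abs R$. The other edges of $f$ are non-overlapping subpaths of $p$, all lying between the first and the last vertex of $p$ in $R$. As $p$ is a geodesic, their total length is at most $\frac12\abs R$. Adding the two bounds gives $\abs R<\abs R$, and this proves \eqref{eq:seven}.

Let $\Delta$ have $V$ vertices, $E$ edges and $F$ faces. Each edge contributes at most $2$ to $\sum_f(i(f)+2e(f))$, so \eqref{eq:seven} and Lemma \ref{lem:merged}(ii) give $7(F-n)\leq2E$. Lemma \ref{lem:merged}(iii) gives $3(V-n)\leq2E$. Since $V-E+F=1$,
\[
 E<V+F\leq\left(\tfrac23+\tfrac27\right)E+2n=\tfrac{20}{21}E+2n. \qedhere
\]
\end{proof}

\section{Hyperbolicity of coned-off graphs}\label{sec:hyp}

For hyperbolicity we only need polygons without geodesic sides.

\begin{theorem}\label{thm:hyp}
If all the graphs $C_i^X$ are $\delta$--hyperbolic, then $\Gamma_X$ is hyperbolic.
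\end{theorem}

\begin{proof}
By Theorem \ref{thm:isop}, all cones satisfy a linear isoperimetric inequality with the same constants $K$ and $A$. Let $c$ be a closed path of length $n\geq1$ in $\Gamma_X$. Convert it into a polygon with $n$ relator sides, and let $\Delta$ be a merged diagram for this polygon.

Map the $1$--skeleton of $\Delta$ to $\Gamma_X$ as follows. Send each chord to the edge of $c$ from which it arose. Send each interior edge to the vertex or edge which Lemma \ref{lem:short} provides for the relators on its two sides. Then the boundary path of $\Delta$ is sent to $c$, and the boundary of a face $f$ carrying $R$ is sent to a closed path of length at most $i(f)+e(f)$ in the cone $R^X$. The boundary path of a diagram is homotopic in the $1$--skeleton to a product of conjugates of the boundaries of its faces, each used once. So Proposition \ref{prop:count} gives
\[
 \Area_K(c)\leq A\sum_f\big(i(f)+e(f)\big)\leq 84An,
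\]
and $\Gamma_X$ is hyperbolic by Theorem \ref{thm:isop}.
\end{proof}

\section{Acylindricity of actions on coned-off graphs}\label{sec:acyl}

Throughout this section $\mathcal P$ is $C'(\frac18)$ and uniformly power-free with constant $N$. Geodesics are always geodesics of $\Gamma$, and subpaths inherit their orientation.

\subsection{Geodesics and relators}
Cut a non-trivial geodesic $p$ into relator paths $p_1,\dots,p_m$ greedily, making each in turn as long as possible. Subpaths of relator paths are relator paths, so no decomposition of $p$ into relator paths has fewer than $m$ terms. We call the $m-1$ cutting points \textbf{breakpoints}. For $j<m$, let $p_j^+$ be $p_j$ followed by the next edge of $p$. By construction, $p_j^+$ is not a relator path.

\begin{lemma}\label{lem:one}
Let $p=p_1\cdots p_m$ be a geodesic from $x$ to $y$, cut as above.
\begin{enumerate}[(i)]
\item We have $m\leq42(d_X(x,y)+1)$.
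\item At most $3m$ relators are heavy for $p$.
\item For each $j<m$, there are at most $mN$ elements $g\in G$ such that $p_j^+$ is a subpath of $gp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Close up the geodesic side $p$ by $d_X(x,y)$ relator sides, and take a merged diagram. Since $p$ is simple, the boundary path traverses no edge twice. Thus every edge on $p$ borders a face, and so is a relator path. Now apply Proposition \ref{prop:count}.

(ii) Let the relator $R$ contain a non-trivial subpath $\sigma$ of $p$ which is not a product of at most two pieces. If $\sigma$ lies in some $p_j$, then $R$ is the unique relator containing $p_j$, by Lemma \ref{lem:relators}(ii). This gives at most $m$ relators. Otherwise a breakpoint $v$ cuts $\sigma$ into two non-trivial parts, one of which is not a piece. Then $R$ is the unique relator containing the shortest non-trivial subpath of $p$ which extends from $v$ in that direction and is not a piece. This gives at most two relators for each breakpoint.

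(iii) For such an element $g$, the subpath $g^{-1}p_j^+$ of $p$ is not a relator path, so it has a breakpoint $v$ in its interior. It therefore starts at distance $t\in\{1,\dots,\abs{p_j}\}$ before $v$. Since the action is free, $v$ and $t$ determine $g$. If $N+1$ values of $t$ occurred for the same $v$, two of them would differ by some $d$ with $0<Nd\leq\abs{p_j}$. The label of $p_j^+$ would then appear in the label of $p$ at two positions $d$ apart, so it would have period $d$. Hence the label of $p_j$, which is in $L$, would begin with the $N$--th power of a word of length $d$. This contradicts the choice of $N$.
\end{proof}

Next we show that a geodesic running alongside $p$ must share one of the features which have just been counted.

\begin{proposition}\label{prop:two}
Let $\eps\geq0$ be an integer. Let $p$ and $p'$ be geodesics from $x$ to $y$ and from $x'$ to $y'$, where
\[
 d_X(x,x')\leq\eps,\qquad d_X(y,y')\leq\eps,\qquad d_X(x,y)\geq336(\eps+1).
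\]
Then some relator is heavy for both $p$ and $p'$, or some $p_j^+$ is a subpath of $p'$.
\end{proposition}

\begin{proof}
Assume that no relator is heavy for both. Form a polygon from $p$, at most $\eps$ relator sides from $y$ to $y'$, the reverse of $p'$, and at most $\eps$ relator sides from $x'$ to $x$. By Proposition \ref{prop:count}, a merged diagram $\Delta$ for it has fewer than $84(\eps+1)$ edges.

We push $p$ across the faces which are heavy for it. To be precise, consider the cellular $1$--chain
\[
 z=p+\sum_f\partial f\in C_1(\Delta;\mathbb Z/2),
\]
where the sum is over the faces whose relators are heavy for $p$. Since $\partial z=x+y$, the support of $z$ contains a simple path from $x$ to $y$. This path has fewer than $84(\eps+1)$ edges, so one of them, say $\sigma$, has its ends at $d_X$--distance greater than $4$. The ends of a chord or of an interior edge are at $d_X$--distance at most $1$, the latter by Lemma \ref{lem:short}. Thus $\sigma$ lies on $p$ or on $p'$. It is not a product of at most two pieces, because pieces belong to $X$.

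Suppose that $\sigma$ borders a face, carrying a relator $R$. Then it borders no other face, and it lies on exactly one of the sides $p$ and $p'$. If it lies on $p$, then $R$ is heavy for $p$, so $\sigma$ occurs twice in the sum defining $z$. If it lies on $p'$, then $R$ is heavy for $p'$ and hence not for $p$, so $\sigma$ does not occur at all. In both cases $\sigma$ is outside the support of $z$, a contradiction.

Therefore $\sigma$ borders no face, and the boundary path traverses it once in each direction. As $p$ and $p'$ are simple, and the boundary path follows $p'$ backwards, $\sigma$ is a subpath of both $p$ and $p'$, with the same orientation. If $\sigma$ were a product of at most two relator paths, one of them would have its ends at $d_X$--distance greater than $2$, and a relator containing it would be heavy for both $p$ and $p'$. So the interior of $\sigma$ contains two consecutive breakpoints of $p$, and $\sigma$ contains some $p_j^+$.
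\end{proof}

\subsection{Acylindricity}

\begin{theorem}\label{thm:acyl}
If $\Gamma_X$ is hyperbolic, then the action of $G$ on $\Gamma_X$ is acylindrical.
\end{theorem}

\begin{proof}
Given an integer $\eps\geq0$, put $M=336(\eps+1)$. Let $x,y$ be vertices with $d_X(x,y)=M$, and let $p=p_1\cdots p_m$ be a geodesic of $\Gamma$ from $x$ to $y$. For each $g\in G_\eps(x,y)$, Proposition \ref{prop:two} applies to $p$ and $gp$, and leaves two possibilities.

\medskip
\noindent\textbf{Case 1.} Some relator $R$ is heavy for $p$ and for $gp$. Then $R$ and $g^{-1}R$ are both heavy for $p$. There are at most $9m^2$ such pairs of relators by Lemma \ref{lem:one}(ii), and each pair arises from at most $N$ elements $g$ by Lemma \ref{lem:relators}(iii).

\medskip
\noindent\textbf{Case 2.} Some $p_j^+$ is a subpath of $gp$. By Lemma \ref{lem:one}(iii), this happens for at most $m^2N$ elements $g$.

\medskip
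Using Lemma \ref{lem:one}(i), we conclude that
\[
 \abs{G_\eps(x,y)}\leq10Nm^2\leq10N\big(42(M+1)\big)^2.
\]
This bound does not depend on $x$ and $y$, so the action is acylindrical by Lemma \ref{lem:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Represent an element of $\TCG$ by a set $X$ with $S\cup P^4\subseteq X\subseteq L$ whose cones are uniformly hyperbolic. Theorem \ref{thm:hyp} shows that $[X]\in\mathcal H(G)$. When $\mathcal P$ is $C'(\frac18)$ and uniformly power-free, Theorem \ref{thm:acyl} then shows that $[X]\in\mathcal{AH}(G)$.
\end{proof}

\begin{thebibliography}{ACGH19}

\bibitem[ABO19]{ABO}
C.~Abbott, S.~Balasubramanya and D.~Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1747--1835.

\bibitem[AH18]{AH}
C.~R. Abbott and D.~Hume, \emph{Actions of small cancellation groups on hyperbolic spaces}, arXiv:1807.10524 (2018).

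\bibitem[ACGH19]{ACGH}
G.~N. Arzhantseva, C.~H. Cashen, D.~Gruber and D.~Hume, \emph{Negative curvature in graphical small cancellation groups}, Groups Geom. Dyn. \textbf{13} (2019), 579--632.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CG19]{CG}
R.~Coulon and D.~Gruber, \emph{Small cancellation theory over Burnside groups}, Adv. Math. \textbf{353} (2019), 722--775; arXiv:1705.09651.

\bibitem[Gru15]{Gruber}
D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem[GS18]{GS}
D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{68} (2018), 2501--2552.

\bibitem[Hul16]{Hull}
M.~Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

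\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Oll06]{Ollivier}
Y.~Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 75--89.

\bibitem[Osi16]{Osin}
D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Str90]{Strebel}
R.~Strebel, \emph{Small cancellation groups}, appendix to \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990, 227--273.

\end{thebibliography}

\end{document}
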